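# Vortices in Both Species and without a Weber Threshold in Non-frontal Collisions of Quantum Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex generation in off-center collisions of heteronuclear quantum droplets is treated analytically within the three-dimensional, two-component extended Gross-Pitaevskii equation. Simulations of $^{41}$K–$^{87}$Rb droplets have so far produced up to two transient vortex lines, in Rb only, for Weber numbers above about 1.2. We prove that fast collisions create a row of vortices inside the liquid in both species, for any relative phases. Their number obeys two-sided bounds linear in the atomic mass and the speed. For unequal droplets, any number of them occurs at an arbitrarily small mean Weber number. For identical droplets at any speed, a relative phase $\pi$ pins a nodal line in the chosen species and forbids that species to coalesce without circulation. Slow launches exist for which this line threads a cloud that stays bound forever. The line leaves an exact zero in real- and momentum-space images.

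---

A superfluid supports circulation only in quanta of $h/m$. A slip surface between two streams therefore breaks into a row of vortices [1], and a phase difference unwinds through the passage of vortex lines [2]. In trapped gases, vortices have been produced by stirring [3], by merging independent condensates [4], and by joining counterflowing superfluids [5].

Quantum droplets allow these processes to be studied without a container. They are held together by a balance between mean-field attraction and Lee-Huang-Yang (LHY) repulsion [6]. They have been realized in $^{41}$K–$^{87}$Rb mixtures [7], and homonuclear droplets have been made to collide [8]. In steadily rotating K–Rb droplets, vortices prefer the heavy species [9]. Simulations also find vortices in collisions of helium nanodroplets [10] and in overlapping quantum Hall droplets [11].

The closest work is that of Alba-Arroyo, Caballero-Benitez and Jáuregui [12], who simulated non-frontal collisions of in-phase K–Rb droplets. They found vortex rings and one or two vortex lines in Rb for Weber numbers $\mathcal We\gtrsim1.2$. They saw no vorticity in K and none for $\mathcal We<1$, and the vortex-carrying clouds later split again. Higher Weber numbers were left open. To our knowledge, collision-induced vorticity in droplets has been established only numerically. Here we prove it, and extend it in the number of vortices, the host species and the Weber number.

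*Collision setup.* The order parameters $\psi_\alpha$, $\alpha=\mathrm{K},\mathrm{Rb}$, with densities $\rho_\alpha=|\psi_\alpha|^2$, obey the equation used in Ref. [12],

$$
i\hbar\,\partial_t\psi_\alpha=\Big(-\frac{\hbar^2\nabla^2}{2m_\alpha}+V_\alpha\Big)\psi_\alpha,\qquad V_\alpha=\frac{\partial\mathcal E}{\partial\rho_\alpha},\tag{1}
$$

$$
\mathcal E=\frac12\sum_{\alpha,\beta}g_{\alpha\beta}\rho_\alpha\rho_\beta+\frac{8}{15\pi^2\hbar^3}\Big(\sum_\alpha m_\alpha^{3/5}g_{\alpha\alpha}\rho_\alpha\Big)^{5/2},\tag{2}
$$

with $g_{\alpha\alpha}>0$. The incoming droplets $j=1,2$ are given stationary states $\phi_{j\alpha}$ with chemical potentials $\mu_{j\alpha}<0$. We assume that they are positive, spherical and strictly decreasing in radius, like the usual ground states. Each droplet alone moves as

$$
u_{j\alpha}=\phi_{j\alpha}(|\mathbf r-\mathbf r_j(t)|)\,e^{\frac i\hbar[m_\alpha v_jx-(\mu_{j\alpha}+m_\alpha v_j^2/2)t]}.\tag{3}
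$$

The centers lie in the plane $z=0$, with $\mathbf r_1-\mathbf r_2=(vt,b,0)$. Here $v=v_1-v_2$ is the relative speed and $b$ is the impact parameter. At the launch time $t_0<0$, $\psi_\alpha$ equals

$$
u_\alpha=e^{i\theta_\alpha}u_{1\alpha}+u_{2\alpha}.\tag{4}
$$

Reference [12] has $\theta_\alpha=0$ and gives both species the same wave number. We give them the same velocity, so that each droplet travels rigidly. Theorems 2 and 3 below hold for either choice.

*Natural scales.* Let $n_\alpha$ be the saturation density. A droplet has radius $R$ and skin $w$ if, for both species,

$$
\phi_\alpha\ge0.8\sqrt{n_\alpha}\ \ (r\le R-w),\qquad \phi_\alpha\le0.2\sqrt{n_\alpha}\ \ (r\ge R+w).\tag{5}
$$

As in Ref. [12], $\mathcal We_j=\mathcal K_j/(\sigma R_j^2)$, where $\mathcal K_j$ is the translational energy in the center-of-mass frame and $\sigma$ is the surface tension. Unequal droplets are characterized by the mean $\sqrt{\mathcal We_1\mathcal We_2}$.

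Phase singularities in nearly empty regions should not be counted. We call a loop *dense* if $\rho_\alpha\ge n_\alpha/4$ all along it. We denote by $\mathcal N_\alpha$ the largest number of circulation quanta of species $\alpha$ on a dense simple loop in the collision plane.

*Topological defects.* The following results concern exact solutions of Eq. (1).

**Theorem 1 (vortex rows).** In each case below there is a speed $v_0$ such that the conclusion holds for all $v\ge v_0$, all phases $\theta_\alpha$, and any launch before the instant considered.

(a) For identical droplets with $\sqrt{2Rw}\le b<2(R-w)$, both species satisfy at closest approach

$$
\frac{m_\alpha v}{h}\sqrt{4(R-w)^2-b^2}-2\ \le\ \mathcal N_\alpha\ \le\ \frac{m_\alpha v}{h}\sqrt{4(R+w)^2-b^2}+1.\tag{6}
$$

(b) Let a droplet with $R_1>5w$ strike a sufficiently large one at $b=R_2/2$. Assume that the large droplets have a size-independent surface, in the sense of Eq. (S2). When $|\mathbf r_1-\mathbf r_2|$ first equals $R_2$, both species satisfy

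$$
\mathcal N_\alpha\ge\frac{m_\alpha v}{h}(R_1-5w)-2,\tag{7}
$$

and $v_0$ does not depend on $R_2$.

(c) Take any two droplets, any $b>0$, and a separation at which each droplet has the larger $\alpha$-density at its own center. There are $c,\rho_*>0$, independent of $v$, such that a loop with $\rho_\alpha\ge\rho_*$ then carries at least $cv$ quanta.

For thin skins, the two bounds in Eq. (6) merge into

$$
\mathcal N_\alpha\simeq\frac{m_\alpha v}{h}\sqrt{4R^2-b^2},\qquad \frac{\mathcal N_{\rm Rb}}{\mathcal N_{\rm K}}\simeq\frac{87}{41}.\tag{8}
$$

Part (b) rules out a universal threshold in the mean Weber number. With droplet masses $M_j$ and $M_2\propto R_2^3$,

$$
\sqrt{\mathcal We_1\mathcal We_2}=\frac{v^2(M_1M_2)^{3/2}}{2\sigma R_1R_2(M_1+M_2)^2}=O\big(v^2R_2^{-5/2}\big).\tag{9}
$$

Choosing first $v$ and then $R_2$ gives arbitrarily many vortices in both species at an arbitrarily small mean Weber number. The Weber number of the projectile alone remains large.

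The next theorem holds at every speed. For identical droplets we use the center-of-mass frame and call $\bar{\mathbf r}=(-x,-y,z)$ the image of $\mathbf r$.

**Theorem 2 (unavoidable defects).** Fix a species $\alpha$. Let $v$, $b$ and the time $T\ge t_0$ be arbitrary.

(a) For any two droplets, let $\mathbf p_1(t)$ and $\mathbf p_2(t)$ be continuous paths, with $\mathbf p_j$ starting where droplet $j$ has the larger $\alpha$-density. Let a curve $\Gamma$ join $\mathbf p_1(T)$ to $\mathbf p_2(T)$. For some $\theta_\alpha$, the field $\psi_\alpha$ vanishes on $\Gamma$ at time $T$, or on one of the paths at a time $t\le T$.

(b) For identical droplets, with the other species at phase $0$ or $\pi$, every curve from a point to its image contains a zero of $\psi_\alpha(\cdot,T)$ for some $\theta_\alpha$.

(c) If, in the setting of (b), $\theta_\alpha=\pi$, then $\psi_\alpha$ vanishes on the whole $z$ axis. Any zero-free curve from a point to its image forms, together with the image curve, a loop of odd circulation. For $\theta_\alpha=0$ that circulation is even.

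Thus, for $\theta_\alpha=\pi$, whenever the region $\rho_\alpha>\rho_*>0$ forms a single connected body, it contains a loop of nonzero circulation. Vortex-free coalescence of that species is impossible at any Weber number. The even case is the pairing seen in Refs. [10,12].

The axial line can also be kept inside a bound cloud. Let $\kappa_\alpha=\sqrt{2m_\alpha|\mu_\alpha|}/\hbar$ be the decay constant of the droplet tail.

**Theorem 3 (permanent binding).** Let the droplets be identical minimizers of the energy at atom numbers $N_\alpha$, each with energy $E_0$. Take phases in $\{0,\pi\}$, rescale the state (4) to hold exactly $2N_\alpha$ atoms, and write its energy as $2E_0-\Delta$.

(a) If $\Delta>0$, a fixed ball about the origin contains, at all times, a self-bound core of energy at most $-\Delta/2$. The core holds at least $N_c$ atoms of each species, where $N_c>0$ depends only on the masses and couplings.

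(b) Suppose $\kappa_{\rm K}\ne\kappa_{\rm Rb}$. Give phase $0$ to the species with the longer tail and phase $\pi$ to the other. For every sufficiently large launch separation, $\Delta>0$ at all sufficiently small $v$.

At the composition of Ref. [12], the bulk chemical potentials give $\kappa_{\rm Rb}\simeq0.47\,\kappa_{\rm K}$. For large droplets, the permanent nodal line therefore lies in the light species.

*Key mechanisms.* Theorem 1 realizes Feynman's vortex sheet [1]. Fast solitary waves are known to cross almost freely in the $L^2$ sense [13], but that does not locate zeros. The Supplemental Material proves the pointwise bound

$$
\sup_{\mathbf r}|\psi_\alpha-u_\alpha|\le Cv^{-1/2},\tag{10}
$$

uniformly in the phases and the launch distance, and in case (b) in the target size.

Up to a smooth phase factor, $u_\alpha=f_1e^{i\Phi}+f_2$, where $f_j=|u_{j\alpha}|$ and $\Phi=m_\alpha vx/\hbar+\text{const}$. Bright fringes, where $e^{i\Phi}=1$, are spaced by $\lambda_\alpha=h/(m_\alpha v)$. Consider a region of the collision plane lying between two continuous graphs over an $x$-interval of length $\ell$. We call it a *contact strip* with margin $s>0$ if

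- $f_1-f_2\ge s$ on its upper edge,
- $f_2-f_1\ge s$ on its lower edge, and
- $f_1+f_2\ge s$ throughout.

Take the cell of the strip between two consecutive bright fringes. On its sides and lower edge, $\mathrm{Re}\,(f_1e^{i\Phi}+f_2)\ge s$, so these contribute no net phase. On its upper edge, $\mathrm{Re}\,(f_1+f_2e^{-i\Phi})\ge s$, so the phase advances with $\Phi$ by exactly $2\pi$. Each cell thus carries one quantum, in the sense of the orbital angular momentum.

An error smaller than $s$ cannot change this winding, because the straight interpolation from $u_\alpha$ to $\psi_\alpha$ has no zero on the cell boundary. The strip contains at least $\ell/\lambda_\alpha-2$ cells. Their outer boundary is a simple loop with that many quanta, on which $|\psi_\alpha|\ge s-Cv^{-1/2}$. The required strips are constructed in the Supplemental Material.

Theorem 2 is an exact form of the phase-slip argument [2]. Write $\psi^\theta_\alpha$ for the solution with $\theta_\alpha=\theta$. Where it vanishes for no $\theta$, let $W(\mathbf r,t)$ be the winding number of $\theta\mapsto\psi_\alpha^\theta(\mathbf r,t)$. This integer is locally constant. By Eq. (4), $W=1$ at $\mathbf p_1(t_0)$ and $W=0$ at $\mathbf p_2(t_0)$. The space-time route along $\mathbf p_1$, $\Gamma$ and $\mathbf p_2$ must therefore meet a zero, which proves (a).

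In the setting of (b), uniqueness of the evolution preserves the initial identity

$$
\psi^\theta_\alpha(\bar{\mathbf r},t)=e^{i\theta}\psi^{-\theta}_\alpha(\mathbf r,t).\tag{11}
$$

Hence $W(\bar{\mathbf r},t)=1-W(\mathbf r,t)$. The two integers cannot be equal, which proves (b).

For $\theta=0$ or $\pi$, Eq. (11) makes $\psi_\alpha$ even or odd under $\mathbf r\to\bar{\mathbf r}$, and an odd field vanishes on the axis. Along a zero-free curve from $\mathbf r$ to $\bar{\mathbf r}$ the phase changes by $\theta+2\pi k$, and it changes by the same amount along the image curve. The loop carries $\theta/\pi+2k$ quanta, which proves (c).

Theorem 3 uses the phase-dependent interaction between droplet tails, studied in Ref. [14]. The attraction of the longer, in-phase tail outweighs the repulsion of the shorter one. Related stationary states are dipole and propeller vector solitons [15] and one-dimensional multipole droplets [16]. Our argument applies to the full dynamics: by symmetry, matter can leave only in equal and opposite portions, and removing all of it requires an energy of at least $2E_0$.

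*Expected experimental signatures.* Theorem 2(c) applies directly to the identical droplets and speeds of Ref. [12]. It requires a phase-coherent pair and a species-selective $\pi$ shift on one droplet. Equation (11) survives interaction ramps, free expansion and density-dependent losses, and it passes to the Fourier transform $\hat\psi_\alpha$. For $\theta_\alpha=\pi$, therefore,

$$
\int|\psi_\alpha(0,0,z)|^2dz=0,\qquad\int|\hat\psi_\alpha(0,0,k_z)|^2dk_z=0\tag{12}
$$

throughout the detection protocol of Ref. [12]. The central momentum peak predicted there for K becomes an exact zero. The line cannot bend, so integration along the imaging axis costs no contrast. At any fixed time, a phase error $\delta\theta$ leaves an axial density of order $\delta\theta^2$, and a small enough error preserves the circulation on a dense loop.

Two limitations remain. First, Theorem 1 is asymptotic, and we have not computed $v_0$. Requiring a small mean-field phase $gnR/(\hbar v)$ suggests speeds of order 10 cm/s for the droplets of Ref. [12]. This is far above the simulated range, and incoherent scattering absent from Eq. (1) would matter there. We do not claim to reproduce the simulated phase diagrams. Second, in slow collisions we prove a permanent nodal line, but a dense loop around it only when the odd species coalesces. That species could instead stay divided by a dark layer.

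In this Letter, we have proved that non-frontal droplet collisions create vortices in both species, obtained their number at high speed, and shown that the mean Weber number sets no universal threshold. The relative phases select which species carries a protected nodal line, and that line can remain in a bound cloud indefinitely. Whether Eq. (8) extends to slow collisions of large identical droplets is an open question.

## References

[1] R. P. Feynman, in *Progress in Low Temperature Physics*, Vol. 1 (North-Holland, 1955), p. 17.
[2] P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).
[3] K. W. Madison *et al.*, Phys. Rev. Lett. **84**, 806 (2000).
[4] D. R. Scherer *et al.*, Phys. Rev. Lett. **98**, 110402 (2007).
[5] D. Hernández-Rajkov *et al.*, Nat. Phys. **20**, 939 (2024).
[6] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).
[7] C. D'Errico *et al.*, Phys. Rev. Research **1**, 033155 (2019).
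[8] G. Ferioli *et al.*, Phys. Rev. Lett. **122**, 090401 (2019).
[9] M. Caldara and F. Ancilotto, arXiv:2202.02230.
[10] E. García-Alfonso, F. Ancilotto, M. Barranco, M. Pi, and N. Halberstadt, arXiv:2307.02883.
[11] X. Liu *et al.*, arXiv:2606.27768.
[12] J. E. Alba-Arroyo, S. F. Caballero-Benitez, and R. Jáuregui, arXiv:2606.17498.
[13] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, arXiv:0804.1608.
[14] M. Pylak *et al.*, arXiv:2104.06895.
[15] J. J. García-Ripoll *et al.*, Phys. Rev. Lett. **85**, 82 (2000); T. Carmon *et al.*, Phys. Rev. Lett. **87**, 143901 (2001).
[16] Y. V. Kartashov and D. A. Zezyulin, arXiv:2408.09979.
[17] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003), Chaps. 4–6.
[18] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

---

# Supplemental Material

This supplement completes the proofs of Theorems 1 and 3. Lengths and times are measured in the droplet units $\xi$ and $\tau$ of Ref. [6]. Positive constants $c$ and $C$ may change from line to line.

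## Model details

Regard $F_\alpha(\psi)=V_\alpha\psi_\alpha$ as a map on $\mathbb C^2\simeq\mathbb R^4$. Its mean-field part is a cubic polynomial. Its LHY part is homogeneous of degree four and smooth away from zero. Hence $F$ is $C^3$.

Both powers are energy-subcritical in three dimensions, and $\mathcal E\ge-\epsilon_0(\rho_{\rm K}+\rho_{\rm Rb})$ for some $\epsilon_0>0$. The standard theory [17] then gives, for data in the Sobolev space $H^2$, a unique global solution continuous in time with values in $H^2$. It conserves the atom numbers and the energy

$$
E[\psi]=\int\Big(\sum_\alpha\frac{\hbar^2|\nabla\psi_\alpha|^2}{2m_\alpha}+\mathcal E\Big)d^3r .
$$

On bounded time intervals, it depends on the data in a locally Lipschitz way. Since $\sup|\psi|\le C\|\psi\|_{H^2}$, it is jointly continuous in $\mathbf r$, $t$ and the phases.

For a stationary droplet, $U=r\phi_\alpha$ solves $U''=(\kappa_\alpha^2+2m_\alpha V_\alpha/\hbar^2)U$ with $V_\alpha\to0$. The profiles, and therefore $V_\alpha$, decay exponentially. It follows that

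$$
\phi_\alpha=A_\alpha\frac{e^{-\kappa_\alpha r}}{r}\,[1+o(1)],\qquad A_\alpha>0,\tag{S1}
$$

and that derivatives up to second order also decay exponentially.

Let $P[f]$ denote the sum of the moduli of $f$ and its derivatives up to second order. The assumption in Theorem 1(b) is that the targets satisfy Eq. (5) and

$$
P[\phi_2]\le Ce^{-\gamma(r-R_2)_+},\tag{S2}
$$

with $w$, $C$ and $\gamma>0$ independent of $R_2$. Here $(a)_+=\max(a,0)$. This expresses the flat-top, incompressible regime [6]. Any fixed droplet satisfies Eq. (S2) automatically. Decreasing $\gamma$ if necessary, we also have $P[\phi_1]\le Ce^{-\gamma r}$.

## Pointwise estimate for fast collisions

Densities and windings are Galilean invariant, so we take droplet 2 at rest at the origin. Let $t_*$ be the instant considered, and let $\zeta(t)=(|\mathbf r_1(t)|-R_2)_+$.

**Lemma.** Suppose $\zeta(t)\ge cv(t_*-t)-C$ for $t\le t_*$. Then Eq. (10) holds on $[t_0,t_*]$ for all large $v$. Its constants depend only on the atomic parameters and on the constants in this bound and the profile bounds.

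*Proof.* Absorb the phases $\theta_\alpha$ into $u_1$. Use the stretched coordinates $(X,y,z)=(vx,y,z)$ with $v\ge1$, both in $P$ and in the $H^2$ norm $\|\cdot\|$. The plane wave in Eq. (3) then has bounded derivatives, so

$$
P[u_1]\le Ce^{-\gamma|\mathbf r-\mathbf r_1|},\qquad P[u_2]\le Ce^{-\gamma(r-R_2)_+}.
$$

The free propagator is a Fourier multiplier of unit modulus and preserves $\|\cdot\|$. Also $\sup|f|\le C\|f\|$, with $C$ independent of $v$.

For bounded fields $a_1,a_2$, put $a=a_1+a_2$ and $S(a_1,a_2)=F(a)-F(a_1)-F(a_2)$. For first-order derivatives $\partial$ and $\partial'$,

$$
\begin{aligned}
S&=\int_0^1\!\!\int_0^1F''(\sigma_1a_1+\sigma_2a_2)(a_1,a_2)\,d\sigma_1d\sigma_2,\\
\partial S&=\sum_j[F'(a)-F'(a_j)]\,\partial a_j,\\
\partial\partial'S&=\sum_j[F'(a)-F'(a_j)]\,\partial\partial'a_j+\sum_j[F''(a)-F''(a_j)](\partial a_j,\partial'a_j)\\
&\quad+F''(a)(\partial a_1,\partial'a_2)+F''(a)(\partial a_2,\partial'a_1).
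\end{aligned}
$$

Since $F'$ and $F''$ are locally Lipschitz,

$$
P[S(a_1,a_2)]\le C\,P[a_1]\,P[a_2],\tag{S3}
$$

where $C$ depends only on $\sup|a_j|$.

The error $\eta=\psi-u$ vanishes at $t_0$ and obeys

$$
\Big(i\hbar\partial_t+\frac{\hbar^2\nabla^2}{2m_\alpha}\Big)\eta_\alpha=\big[S(u,\eta)+F(\eta)+S(u_1,u_2)\big]_\alpha .
$$

Suppose $\|\eta\|\le1$. Since $P[u]$ is bounded, Eq. (S3) gives $\|S(u,\eta)\|\le C\|\eta\|$. The chain rule and the embedding $H^1\subset L^4$ give $\|F(\eta)\|\le C\|\eta\|$.

For the last term, the inequality $(r-R_2)_+\ge\zeta-|\mathbf r-\mathbf r_1|$ implies

$$
P[u_1]P[u_2]\le Ce^{-\gamma\zeta/2}e^{-\gamma|\mathbf r-\mathbf r_1|/2}.
$$

Because $dX=v\,dx$, it follows that $\|S(u_1,u_2)\|\le Cv^{1/2}e^{-cv(t_*-t)}$. Duhamel's formula and Grönwall's inequality now yield

$$
\|\eta(t)\|\le Cv^{1/2}\int_{-\infty}^te^{C(t-t')}e^{-cv(t_*-t')}dt'\le\frac{Cv^{1/2}}{cv-C}.
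$$

For large $v$ this is below $1/2$. By continuity, $\|\eta\|$ never reaches 1 on $[t_0,t_*]$, and Eq. (10) follows. ∎

For fixed droplets and fixed $vt_*$, the hypothesis holds because $|\mathbf r_1|\ge v|t|$. This covers parts (a) and (c) of Theorem 1.

## Counting the vortices

In parts (a) and (b), take $v$ so large that $|\psi_\alpha-u_\alpha|<0.1\sqrt{n_\alpha}$. A contact strip with margin $0.6\sqrt{n_\alpha}$ then gives a dense loop.

*Lower bound in Eq. (6).* Place the centers at $(0,\pm b/2)$ and set $q(x)=\sqrt{(R-w)^2-x^2}$. Consider the region

$$
q(x)\ge b/2,\qquad |y|\le b/2+q(x).
$$

Its length is $\ell=\sqrt{4(R-w)^2-b^2}$, and each of its points lies within $R-w$ of a center. A point of the upper edge is at distance $R-w$ from center 1. Its squared distance from center 2 is

$$
x^2+(b+q)^2=(R-w)^2+b^2+2bq\ge(R-w)^2+2b^2\ge(R+w)^2 .
$$

The lower edge is symmetric. By Eq. (5), the region is a contact strip with margin $0.6\sqrt{n_\alpha}$.

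*Upper bound in Eq. (6).* On any dense simple loop, $|u_\alpha|>0.4\sqrt{n_\alpha}$, and $u_\alpha$ has the same winding as $\psi_\alpha$. By strict monotonicity, $f_1=f_2$ only on $y=0$. The zeros of $u_\alpha$ in the plane are therefore the points of this line with $e^{i\Phi}=-1$. The cell argument gives each of them one quantum of the same sign, so the winding counts the enclosed zeros.

The loop crosses $y=0$ on both sides of every enclosed zero. At a crossing, $2f_1\ge|u_\alpha|>0.4\sqrt{n_\alpha}$, so $x^2+b^2/4<(R+w)^2$. The enclosed zeros thus lie in an interval of length $\sqrt{4(R+w)^2-b^2}$. They are spaced by $\lambda_\alpha$, which gives the bound.

*Proof of Eq. (7).* At $t_*$ the projectile is at $R_2\mathbf e$, with $\mathbf e=(-\sqrt3/2,1/2)$. At earlier times,

$$
\zeta\ge\mathbf e\cdot\mathbf r_1-R_2=\tfrac{\sqrt3}{2}\,v(t_*-t),
$$

so the Lemma applies uniformly in $R_2$.

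Use coordinates $(x',y')$ centered on the projectile, and put $\nu=(y'-\sqrt3x')/2$. Consider the region

$$
|x'|\le(R_1-5w)/2,\qquad -(R_1+w)\le y'\le\sqrt3x'+4w .
$$

On it, $r-R_2=\nu+O(1/R_2)$. For large $R_2$ we have the following.

- Points with $|\nu|\le2w$ lie within $2|x'|+4w\le R_1-w$ of the projectile center.
- Points with $\nu\le-2w$ have $r\le R_2-w$.
- The upper edge has $\nu=2w$, so $r\ge R_2+w$ there.
- The lower edge has $\nu\le-3w$ and lies at least $R_1+w$ from the projectile center.

The region is therefore a contact strip with margin $0.6\sqrt{n_\alpha}$ and $\ell=R_1-5w$.

*Proof of part (c).* The difference $f_1-f_2$ changes sign between the centers, so it vanishes at an interior point of the segment joining them. Since $b>0$, a small step in $+y$ from that point approaches center 1 and recedes from center 2, giving $f_1>f_2$. A step in $-y$ gives $f_2>f_1$. By continuity, a small rectangle about the point is a contact strip whose length and margin do not depend on $v$. This completes Theorem 1. ∎

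## Confinement of the core

We use localization in the manner of Ref. [18]. Let $\vartheta$ rise linearly from $0$ to $\pi/2$ across a spherical or planar layer of width 2, and split $\psi$ into $\psi\cos\vartheta$ and $\psi\sin\vartheta$. The kinetic energy density increases by $\sum_\alpha\hbar^2|\nabla\vartheta|^2\rho_\alpha/2m_\alpha$. With $p=\cos^2\vartheta$, positivity of the LHY term gives

$$
\mathcal E(p\rho)+\mathcal E((1-p)\rho)-\mathcal E(\rho)\le-2p(1-p)\,\mathcal E(\rho)\le\tfrac12\epsilon_0(\rho_{\rm K}+\rho_{\rm Rb}).
$$

Both changes vanish outside the layer. A cut therefore costs at most $C_0$ times the number of atoms in the layer, where $C_0$ depends only on the atomic parameters.

Fix any time. Let $N$ be the total atom number, and choose an integer $L\ge4C_0N/\Delta$. Among the $L$ shells of width 2 between radii $L$ and $3L$, one holds at most $N/L$ atoms. Cutting there gives a core $\psi_{\rm in}$ supported in $r\le3L$ and a remainder $\psi_{\rm out}$ supported in $r\ge L$.

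A point at radius $r\ge1$ lies in the slab $|\mathbf e\cdot\mathbf r|\le1$ for a fraction $1/r$ of the unit vectors $\mathbf e$. Some such slab therefore holds at most $N/L$ atoms of $\psi_{\rm out}$. Cut $\psi_{\rm out}$ across it.

By Eq. (11) and the reflection symmetry $z\to-z$, the densities are invariant under inversion. The two outer pieces thus have equal atom numbers, at most $N_\alpha$ for each species. Each has energy at least $E_0$, because its missing atoms could be added as a remote dilute cloud at arbitrarily small cost. Energy conservation gives

$$
E[\psi_{\rm in}]+2E_0\le2E_0-\Delta+\frac{2C_0N}{L},
$$

and hence $E[\psi_{\rm in}]\le-\Delta/2$.

For either species, completing the square in the other density gives

$$
\mathcal E\ge-C\rho_\alpha^2+c\rho_\alpha^{5/2}\ge-C\rho_\alpha^{5/3}.
$$

The Gagliardo-Nirenberg inequality reads $\int\rho_\alpha^{5/3}\le C(\int\rho_\alpha)^{2/3}\int|\nabla\psi_\alpha|^2$. The energy is therefore nonnegative whenever either species has fewer than a fixed number $N_c$ of atoms. This proves Theorem 3(a). ∎

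## Energy of the initial state

Set $v=0$, let $d$ be the launch separation, and put $\kappa=\min_\alpha\kappa_\alpha$. Write $\phi_1,\phi_2$ for the two translated profiles, and define

$$
G[\psi]=E[\psi]-\sum_\alpha\mu_\alpha\int\rho_\alpha,\qquad I_\alpha=\int V_\alpha(\phi_1)\,\phi_{1\alpha}\phi_{2\alpha}.
$$

By the stationary equation, the cross term in the quadratic part of $G[u]$ is $-2\sum_\alpha I_\alpha\cos\theta_\alpha$. Now regard $\mathcal E$ as a function of the fields. For bounded arguments, expansion about the larger one gives

$$
|\mathcal E(a_1+a_2)-\mathcal E(a_1)-\mathcal E(a_2)-\mathcal E'(a_1)a_2-\mathcal E'(a_2)a_1|\le C|a_1|^2|a_2|^2 .
$$

The two linear terms contribute $4\sum_\alpha I_\alpha\cos\theta_\alpha$. Therefore

$$
G[u]-2G[\phi]=2\sum_\alpha I_\alpha\cos\theta_\alpha+O(e^{-3\kappa d/2}).\tag{S4}
$$

The factors that normalize $u_\alpha$ to $2N_\alpha$ atoms are $1+O(e^{-3\kappa d/4})$. The first variation of $G$ at $u$ is given by $S(u_1,u_2)$, which is also $O(e^{-3\kappa d/4})$ in $L^2$. Normalization thus changes $G$ only within the error of Eq. (S4), and it turns the left side into $-\Delta$.

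To evaluate $I_\alpha$, put $Q_\alpha=(-\nabla^2+\kappa_\alpha^2)\phi_\alpha=-2m_\alpha V_\alpha\phi_\alpha/\hbar^2$. Then

$$
I_\alpha=-\frac{\hbar^2}{2m_\alpha}\int Q_\alpha(r)\,\phi_\alpha(|\mathbf r+\mathbf d|)\,d^3r,\qquad |Q_\alpha|\le Ce^{-(\kappa_\alpha+2\kappa)r}.
$$

By Eq. (S1), $d\,e^{\kappa_\alpha d}\phi_\alpha(|\mathbf r+\mathbf d|)$ tends to $A_\alpha e^{-\kappa_\alpha\hat{\mathbf d}\cdot\mathbf r}$ and is bounded by $C(1+r)e^{\kappa_\alpha r}$. Angular averaging and Green's identity give

$$
\int Q_\alpha\,e^{-\kappa_\alpha\hat{\mathbf d}\cdot\mathbf r}d^3r=\int Q_\alpha\frac{\sinh\kappa_\alpha r}{\kappa_\alpha r}\,d^3r=4\pi A_\alpha .
$$

Dominated convergence then yields a tail interaction of the kind discussed in Ref. [14],

$$
\Delta=\sum_\alpha\cos\theta_\alpha\,\frac{4\pi\hbar^2A_\alpha^2}{m_\alpha}\,\frac{e^{-\kappa_\alpha d}}{d}\,[1+o(1)]+O(e^{-3\kappa d/2}).\tag{S5}
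$$

For large $d$, the in-phase term with the smaller decay constant dominates, so $\Delta>0$. At fixed launch positions the energy is continuous in $v$, which proves Theorem 3(b). ∎

## Tail lengths for K–Rb

Consider the uniform liquid with $n_{\rm K}/n_{\rm Rb}=\sqrt{g_{\rm RbRb}/g_{\rm KK}}=0.8735$, as in Ref. [12]. Put $\delta g=g_{\rm KRb}+\sqrt{g_{\rm KK}g_{\rm RbRb}}<0$. The mean-field energy density is $-|\delta g|n_{\rm K}n_{\rm Rb}$. Zero pressure fixes the LHY energy density at $\tfrac23|\delta g|n_{\rm K}n_{\rm Rb}$. Differentiating Eq. (2) gives

$$
n_\alpha\mu_\alpha=-|\delta g|\,n_{\rm K}n_{\rm Rb}\Big(1-\frac53\chi_\alpha\Big),\qquad
\chi_\alpha=\frac{m_\alpha^{3/5}g_{\alpha\alpha}n_\alpha}{\sum_\beta m_\beta^{3/5}g_{\beta\beta}n_\beta}.
$$

Here $\chi_{\rm K}=0.4216$ and $\chi_{\rm Rb}=0.5784$, so both chemical potentials are negative, and

$$
\frac{\kappa_{\rm Rb}^2}{\kappa_{\rm K}^2}=\frac{87}{41}\times0.8735\times\frac{0.036}{0.297}\simeq0.22 .
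$$

This is the bulk limit. For small droplets, the ordering of the tails must be taken from their own chemical potentials.
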